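\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{conj}{Conjecture}
\newtheorem{dfi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\epsilon}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{$\quad\Box$\medskip}

\title{\bf Natural systems on the two-sphere\\ and geodesic flows on higher spheres\\ with integrals of any integer degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every integer $k\geq 3$ we construct a smooth natural Hamiltonian on $S^2$, with a non-constant potential, which has an integral of degree $k$ in the momenta, valid at all energies. Its integrals of lower degree are all polynomials in the energy. A magnetic field may be added.

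On every sphere $S^d$, $d\geq 3$, we obtain a smooth metric whose geodesic flow is Liouville integrable by polynomial integrals, but not by integrals of degree less than $k$. The bound $4$ conjectured by Kozlov and Fomenko therefore fails for systems with a potential, and in every dimension. In each case the whole algebra of polynomial integrals is determined.

The examples come from a disc without rotational symmetry which can be glued smoothly, together with its integral, to a surface of revolution.
\end{abstract}

\noindent MSC 2020 numbers: 37J35, 70H06, 53D25, 35Q15.

\tableofcontents

\section{Introduction}

The classical integrable motions of a rigid body lead to integrals of degree at most $4$ on the two-sphere. This suggested the following statement \cite{BKF,BF}, which is also the starting point of Valent's article \cite{V1}.

\begin{conj}[Kozlov and Fomenko]
If the geodesic flow of a riemannian metric on $S^2$ has a polynomial integral independent of the energy, then it has one of degree at most $4$.
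\end{conj}

For smooth geodesic flows on $S^2$ this is false. Kiyohara \cite{Ki} constructed metrics with an integral of any degree, and Matveev \cite{Ma} proved that they have none of lower degree. On surfaces of revolution, Valent \cite{V1,V2} found superintegrable models with integrals of any degree, some of which live on $S^2$; see also \cite{DMPS}. All of Valent's models have a linear integral.

None of these examples has a potential. The conjecture, however, came from natural systems
\begin{equation}
H_V=g^{ij}p_ip_j+V(x)
\end{equation}
which are integrable at all energies. This is a much stronger requirement, since all the metrics $(E-V)g$ must then be integrable at once. On $S^2$, with $g$ and $V$ smooth and $V$ non-constant, the examples known to us have an integral of degree at most $4$. Beyond the linear and quadratic cases, they are those of Goryachev--Chaplygin and of Kovalevskaya \cite{BKF}, and their generalizations \cite{Se,HS,DM,V3}. Gaffet's sextic example \cite{Ga} has a singular potential. The same difficulty appears in higher dimension, because the simplest way to pass from a surface to $S^d$ is a warped product, whose fibre acts on the surface as a potential.

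In this article we prove that there is no bound on the degree in either setting. For every $k\geq3$:
\begin{itemize}
\item there is a smooth natural system on $S^2$, with non-constant potential, whose polynomial integrals are exactly the polynomials in the energy and in one integral of degree $k$ (Theorem \ref{thS2});
\item for every $d\geq 3$ there is a smooth metric on $S^d$ which is Liouville integrable by polynomial integrals, but not by integrals of degree less than $k$ (Theorem \ref{thSd}).
\end{itemize}
Like Kiyohara's, our examples are $C^\infty$ and not analytic. The potential vanishes on a disc.

The idea is the following. On a surface of revolution every polynomial in the energy and the angular momentum $L$ is an integral, and it survives the addition of an invariant potential. We attach such a surface to a disc on which $L$ is no longer conserved, while one polynomial of degree $k$ still is. The obstacle is a unique continuation property. The critical values of an integral on the complexified unit circles are Riemann invariants, and those at non-real critical points satisfy an elliptic equation, as used by Bialy and Mironov \cite{BM}. They are constant on a surface of revolution, and ellipticity tends to keep them constant. It degenerates, however, along an equator where two critical points meet on the real circle. At a sufficiently degenerate equator a critical value can approach a constant to infinite order without being constant.

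To carry this out we describe the metric by a family of holomorphic discs, following the method of LeBrun and Mason for Zoll surfaces \cite{LM}. Our discs have in addition a symplectic jump along an inner contour, as in the Riemann--Hilbert problems of dispersionless hierarchies \cite{TT}. No result of these papers is needed.

The article has two Parts. In Part I we construct the disc and its integral. In Part II we complete it into closed manifolds and determine all their polynomial integrals. The last Section lists some questions which remain open.

Throughout, $H=g^{ij}p_ip_j$, and a \emph{Killing tensor} is an integral of $H$ which is a homogeneous polynomial in the momenta. We use two standard facts \cite{KM,Th}.
\begin{itemize}
\item[(K1)] A Killing tensor on a connected manifold which vanishes over an open set vanishes identically.
\item[(K2)] The Killing tensors of a space of constant curvature are locally polynomials in the linear ones. On a round sphere this holds globally.
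\end{itemize}

\part{A disc which is rotationally symmetric only at its boundary}

We fix $k\geq3$ and put
\begin{equation}\label{P}
P(L)=L^{k-2}(1-\gamma L^2),\quad \gamma=\frac{k-2}{k},\qquad P'(L)=(k-2)L^{k-3}(1-L^2).
\end{equation}
The letters $c$ and $C$ denote positive constants whose values may change.

\section{The local structure of the integral}

For $0\leq\eps\leq 1$ the model of the integral is the polynomial on $\C^2$
\begin{equation}
\mathcal F(L,\xi)=P(L)+\eps\,L^{k-1}\xi .
\end{equation}
Away from $L=\pm1$, a symplectic change of variables removes its last term. Define
\begin{equation}
\rho(L)=\frac{|1-L^2|}{1+|L|},\qquad\qquad \eta(L,\xi)=\eps\,|\xi|\,\frac{1+|L|}{\rho(L)^2}.
\end{equation}
The function $\rho$ is comparable to the distance from $L$ to $\{1,-1\}$.

\begin{prop}\label{nf}
There is an injective holomorphic map
\[
\Phi:(L,\xi)\mapsto(I,\Xi),\qquad \Xi=\xi\,e^{B(L,\xi)},
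\]
defined for $\eta<c$ and with an image containing $\{\eta<c/2\}$, such that
\begin{equation}\label{nf1}
P(I)=\mathcal F(L,\xi),\qquad\qquad dI\wedge\frac{d\Xi}{\Xi}=dL\wedge\frac{d\xi}{\xi},
\end{equation}
\begin{equation}\label{nf2}
|I-L|\leq C\eta\rho,\qquad\qquad |B|\leq C\eta .
\end{equation}
The constants depend only on $k$. Under $(L,\xi)\mapsto(-L,-\xi)$ the function $I$ is odd and $B$ is even. At $L=\infty$ the functions $I/L$ and $B$ are holomorphic in $(1/L,\xi/L)$, and the analogous statement holds for $\Phi^{-1}$.
\end{prop}

The proof is in Appendix A.

\section{The local structure of the metric}

Let $\D$ be the unit disc, with coordinate $\zeta$ and boundary $\T$. A \emph{contour} $\Gamma\subset\D$ is either a circle centred at $0$, or a pair of disjoint opposite circles which leave $0$ outside. We write $\Delta$ for the open set it bounds. We set
\begin{equation}
\psi(I)=(1-I^2)^{-1/4},\qquad -1<I<1 .
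\end{equation}

\begin{dfi}
An \emph{admissible disc} with contour $\Gamma$ consists of two functions $(L,w)$ on $\overline\Delta$ and two functions $(I,W)$ on $\overline\D\setminus\Delta$. Writing $\xi=e^w/\zeta$ and $\Xi=e^W/\zeta$, we require:
\begin{itemize}
\item[(a)] $L$ and $I$ are odd, $w$ and $W$ are even. They are continuous, and holomorphic in the interior, except that $L$ or $I$ may have a simple pole at $0$.
\item[(b)] On $\Gamma$ we have $(I,\Xi)=\Phi(L,\xi)$ and $W=w+B(L,\xi)$.
\item[(c)] On $\T$ we have $I\in(-1,1)$ and ${\rm Re}\,W=-\psi(I)$.
\end{itemize}
\end{dfi}

By (b) and Morera's theorem, both pairs extend holomorphically across $\Gamma$. By (\ref{nf1}), the function
\begin{equation}\label{Fdisc}
F(\zeta)=\mathcal F(L,\xi)\ \mbox{ in }\Delta,\qquad\qquad F(\zeta)=P(I)\ \mbox{ outside }\Delta
\end{equation}
is holomorphic in $\D\setminus\{0\}$. We denote by $(\alpha,\beta)$ the residues at $0$ of $(L,\xi)$ if $0\in\Delta$, and those of $(I,\Xi)$ otherwise. Note that $\beta\neq0$.

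\begin{prop}\label{metric}
Consider a smooth family of admissible discs, parametrized by a surface $U$, such that $z=\alpha/\beta$ is a local diffeomorphism $U\to\C$. Then the $1$-form
\begin{equation}\label{lambda}
\lambda=2\,{\rm Re}\Big(\frac{-i\beta\,dz}{\zeta}\Big)
\end{equation}
identifies $U\times\T$ with the unit cotangent bundle of the metric
\begin{equation}\label{g}
g=4|\beta|^2\,|dz|^2 ,
\end{equation}
and $F$ is the restriction to this bundle of a Killing tensor of degree $k$. The metric and the Killing tensor depend only on the boundary values $(I,\Xi)|_\T$, and are unchanged by rotations of $\zeta$.
\end{prop}

\pf The first statement is clear. Let $\omega$ be $-i$ times the $2$-form in (\ref{nf1}). By (c), its pull-back to $U\times\T$ is the real closed form
\[
\varpi=dI\wedge d\arg\Xi .
\]
Let $u$ be a tangent vector to $U$. Contracting $\omega$ with the variation of the disc along $u$ gives a $1$-form on $\D\setminus\{0\}$, equal to
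\[
-i\,(\partial_uI\ d\log\Xi-\partial_u\log\Xi\ dI)
\]
outside $\Delta$, and to the same expression in $(L,\xi)$ inside. By (\ref{nf1}) it is holomorphic across $\Gamma$. It is real on $\T$, and its polar part at $0$ is
\[
-i\,(\partial_u\alpha-\alpha\,\partial_u\log\beta)\,d(1/\zeta)=-i\beta\,\partial_uz\ d(1/\zeta).
\]
A holomorphic $1$-form on $\D$ which is real on $\T$ is zero. Hence the restriction of our form to $\T$ is the differential of $\lambda(u)$.

This means that $\varpi+d\lambda$ vanishes on the vectors tangent to $\T$. Being closed, it is pulled back from $U$, so it is invariant under $\zeta\mapsto-\zeta$. But $\varpi$ and $\lambda$ both change sign under this map. Therefore
\begin{equation}\label{dlambda}
d\lambda=-dI\wedge d\arg\Xi .
\end{equation}
The geodesic flow spans the kernel of $d\lambda$, so it preserves $I$, and hence $F=P(I)$.

The function $F$ has a pole of order at most $k$ at $0$, is real on $\T$, and satisfies $F(-\zeta)=(-1)^kF(\zeta)$. So it is a combination of $\zeta^{-k},\zeta^{-k+2},\dots,\zeta^k$, with coefficients smooth on $U$. Such a function is the restriction to the unit covectors of a homogeneous polynomial of degree $k$.

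Finally, the same parity argument shows that $\lambda$ is the only $1$-form which is odd, vanishes on the circles and satisfies (\ref{dlambda}). This proves the last statement. \eop

Admissible discs are the solutions of a fixed point equation. For a real function $f$ on $\T$, let $\mathcal S[f]$ be its Schwarz integral, that is, the holomorphic function with real part $f$ on $\T$ which is real at $0$. For a function $t$ in the H\"older space $C^{1/2}(\Gamma)$ let
\[
\mathcal Ct(\zeta)=\frac1{2\pi i}\oint_\Gamma\frac{t(\sigma)\,d\sigma}{\sigma-\zeta},\qquad\qquad t^*(\zeta)=\overline{\mathcal Ct(1/\bar\zeta)} .
\]
The function $t^*$ is holomorphic near $\overline\D$. Given $\alpha\in\C$, $v\in\R$ and $t=(t_1,t_2)$, with $t_1$ odd and $t_2$ even, put $I_0=\alpha/\zeta+\bar\alpha\zeta$ and
\begin{equation}\label{rep}
X_1=I_0+\mathcal Ct_1+t_1^*,\qquad\qquad X_2=-iv+\mathcal Ct_2-t_2^*-\mathcal S[\psi(X_1|_\T)] .
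\end{equation}
Here $X_1$ is real on $\T$, and we assume that $|X_1|<1$ there. Call $(L,w)$ the restriction of $(X_1,X_2)$ to $\Delta$, and $(I,W)$ its restriction to the outside. Using the boundary values of $(L,w)$ on $\Gamma$, define
\begin{equation}\label{fix}
\mathcal T(t)=\big(L-\Phi_1(L,\xi),\ -B(L,\xi)\big),\qquad\qquad\xi=e^w/\zeta,
\end{equation}
where $\Phi_1$ is the first component of $\Phi$.

\begin{lem}\label{lemfix}
The admissible discs with contour $\Gamma$ are exactly those given by (\ref{rep}) with $t=\mathcal T(t)$.
\end{lem}

\pf The functions (\ref{rep}) satisfy (a) and (c). By the Plemelj formula, $t=(L-I,\,w-W)$ on $\Gamma$, so (b) is equivalent to $t=\mathcal T(t)$.

Conversely, take an admissible disc. Let $t$ be its jump, and let $X_1,X_2$ be its two piecewise holomorphic components. Then $X_1-\mathcal Ct_1-t_1^*$ has no jump, is odd, has at most a simple pole at $0$ and is real on $\T$. So it has the form $I_0$. In the same way $X_2-\mathcal Ct_2+t_2^*+\mathcal S[\psi(X_1)]$ is holomorphic and is imaginary on $\T$, so it is an imaginary constant. \eop

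\noindent{\bf Remark:} When $\Gamma$ is a single circle, replacing $\zeta$ by $e^{-iv}\zeta$ changes the parameters $(\alpha,v)$ into $(\alpha e^{iv},0)$.

\section{The unperturbed surface}

For $\eps=0$ we have $t=0$, and the discs are
\begin{equation}
I_0=\frac\alpha\zeta+\bar\alpha\zeta,\qquad W_0=-iv-\mathcal S[\psi(I_0)],\qquad\qquad R\equiv2|\alpha|<1 .
\end{equation}
For them
\begin{equation}
z=\alpha\,e^{m(R)+iv},\qquad m(R)=\frac1{2\pi}\int_0^{2\pi}\psi(R\cos\theta)\,d\theta={}_2F_1\Big(\frac14,\frac12;1;R^2\Big).
\end{equation}
The function $m$ is a smooth increasing function of $R^2$. So, for $v=0$, the map $\alpha\mapsto z$ is a diffeomorphism of the disc $|\alpha|<1/2$ onto its image. The resulting surface ends at a degenerate equator:

\begin{prop}\label{rot}
Take $\alpha=R/2$ and put
\[
s=\log(R/2)+m(R),\qquad\qquad y=(1-R^2)^{1/4}.
\]
For $\eps=0$ the metric and the Killing tensor of Proposition \ref{metric} are
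\begin{equation}\label{g0}
g_0=(1-y^4)(ds^2+dv^2),\qquad\qquad F_0=p_v^{k-2}\,(H-\gamma p_v^2).
\end{equation}
The function $s(y)$ is analytic at $y=0$, and $s'(y)\neq0$ for $0\leq y<1$. In particular $g_0$ extends analytically across the circle $y=0$.
\end{prop}

\pf We have $\log z=s+iv$. For $\zeta=e^{i\theta}$, formula (\ref{lambda}) gives
\[
\lambda=R\,(\cos\theta\,dv-\sin\theta\,ds).
\]
Hence $g_0=R^2(ds^2+dv^2)$ and $p_v=R\cos\theta=I_0$, which proves (\ref{g0}). The connection formula of the hypergeometric function at $R^2=1$ reads
\[
m=a_1(y^4)+y\,a_2(y^4),\qquad\qquad a_2(0)=\frac{\Gamma(-1/4)}{\Gamma(1/4)\,\Gamma(1/2)}\neq0,
\]
with $a_1$ and $a_2$ analytic at $0$. This settles the point $y=0$. For $y>0$ we use $ds/dR>0$. \eop

\section{The perturbed surface}

We solve $t=\mathcal T(t)$ with two different contours, one suited to the pole and one to the equator. Recall that $\mathcal C$ is bounded on $C^{1/2}$ of a circle, and that composition with a holomorphic function is a smooth operation on this Banach algebra.

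\begin{prop}[Away from the equator]\label{typeI}
Fix $R_1<1$, and $\varrho<1$ with $R_1(\varrho+1/\varrho)<2$. Take the contour $|\zeta|=\varrho$. There is a ball centred at $0$ in which, for all small $\eps$ and all $2|\alpha|\leq R_1$, the map $\mathcal T$ has a unique fixed point. It depends smoothly on $(\alpha,v)$, and it is $O(\eps)$ together with its derivatives.
\end{prop}

\pf On $\Gamma$ we have $|I_0|\leq R_1(\varrho+1/\varrho)/2<1$. So, for $t$ in a small fixed ball, $L$ stays away from $\pm1$ on $\Gamma$ and $\xi$ is bounded there. By (\ref{nf2}) and Cauchy's inequalities, $\mathcal T$ and its derivatives are $O(\eps)$. The contraction principle applies. \eop

Near the equator we take $\alpha=R/2$, with $(y,v)$ as parameters. The points of $\D$ where $I_0=\pm1$ are $\pm\zeta_1$, where
\begin{equation}\label{zeta1}
\zeta_1=\frac{1-y^2}{R}=1-y^2+O(y^4),\qquad 1-I_0=-\frac R{2\zeta}\,(\zeta-\zeta_1)(\zeta-1/\zeta_1).
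\end{equation}
The contour consists of the two circles
\begin{equation}\label{small}
\zeta=\pm\big(\zeta_1+\tfrac14\,y^2\sigma\big),\qquad |\sigma|=1 .
\end{equation}
We regard $t$ as a function of $\sigma$, so that it lies in a Banach space independent of $y$.

\begin{dfi}
A quantity depending on $y>0$ and on other variables is \emph{moderate} if it is bounded by a power of $1/y$, and so is each of its derivatives. It is \emph{negligible} if it is $O(y^N)$ for every $N$, and so is each of its derivatives. The bounds must be uniform in the other variables and in $\eps$.
\end{dfi}

\begin{prop}[Near the equator]\label{typeII}
There is $y_0>0$ such that, for $0<y\leq y_0$ and $0\leq\eps\leq1$, the map $\mathcal T$ has a unique fixed point in the ball $\|t\|\leq y^8$. It is smooth in $(y,v)$ and $2\pi$-periodic in $v$, and it is $\eps$ times a negligible quantity. The differences $(I-I_0)|_\T$ and $W(0)-W_0(0)$ are also $\eps$ times negligible quantities.
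\end{prop}

\pf For small $y$, the contour lies at a distance at least $y^2/2$ from $\T$. By (\ref{zeta1}) and the definition of $y$ we have
\begin{equation}\label{dist}
|1-I_0^2|\geq c\,y^4\ \mbox{ on }\Gamma,\qquad\qquad 1-I_0^2=y^4+R^2\sin^2\theta\ \mbox{ on }\T .
\end{equation}
In the variable $\sigma$, the part of $\mathcal C$ which goes from a circle to itself is a fixed bounded operator. All the other integrals in (\ref{rep}), evaluated on $\Gamma$ or at $0$, have smooth moderate kernels. So does $\mathcal C$ evaluated on $\T$.

Let $\|t\|\leq y^8$. Then $X_1-I_0=O(y^8)$ on $\Gamma$ and on $\T$. Since $\psi'=O(y^{-5})$ on the relevant interval,
\[
\psi(X_1)-\psi(I_0)=O(y^3)\quad\mbox{on }\T .
\]
The Schwarz kernel is $O(y^{-2})$ on $\Gamma$. Hence the boundary values $L$ and $w$ on $\Gamma$ are moderate functions of $(y,v,t)$, and
\[
L-I_0=O(y^8),\qquad\qquad w-W_0=O(y).
\]

Now comes the essential estimate. On the arc $|\theta|\leq y^2$, (\ref{dist}) gives $\psi(I_0)\geq 2^{-1/4}/y$. Seen from a point of the circle around $\zeta_1$, this arc has harmonic measure at least $c$. As $\psi>0$ on all of $\T$, the Poisson formula and the parity of $W_0$ give
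\begin{equation}\label{key}
{\rm Re}\,W_0\leq-\frac cy\quad\mbox{on }\Gamma .
\end{equation}
Therefore, for each point of $\Gamma$, we have
\[
\eta\leq C\,\eps\,y^{-8}e^{-c/y}
\]
on a polydisc $|L'-L|<c\,y^4$, $|w'-w|<1$ around the value of $(L,w)$ at that point. For small $y$ this polydisc lies in the domain of $\Phi$. By (\ref{nf2}) and Cauchy's inequalities, $L-\Phi_1$ and $B$ are $O(\eps\,y^N)$ for every $N$, as are all their derivatives in $(L,w)$. Composing with moderate functions, we see that $\mathcal T$ is $\eps$ times a negligible function of $(y,v,t)$.

For $y_0$ small, $\mathcal T$ thus maps the ball into itself and $\|D_t\mathcal T\|\leq1/2$. Its fixed point is smooth in the parameters, and periodic in $v$ by uniqueness. Differentiating $t=\mathcal T(t)$ and using $\|(1-D_t\mathcal T)^{-1}\|\leq2$, we find by induction on the order that all derivatives of $t$ are $O(\eps\,y^N)$. The last statement follows from (\ref{rep}). \eop

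We now fix the constants. Let $R_0$ correspond to $y_0$, and choose
\[
R_0<R'<R''<R_1<1 .
\]
Take $\varrho$ so close to $1$ that Proposition \ref{typeI} applies and that the circles (\ref{small}) lie in $|\zeta|<\varrho$ for $R_0\leq R\leq R_1$.

We have two families of admissible discs. The first one is parametrized by the disc $U_1=\{2|\alpha|\leq R_1\}$, with $v=0$. The second one is parametrized by the annulus $U_2=\{0<y\leq y_0,\ v\in\R/2\pi\mathbb Z\}$. In both cases $z$ differs from its unperturbed value by $O(\eps)$ in the $C^1$ norm, on $U_2$ in the coordinates $(y,v)$. By Proposition \ref{rot} it is a local diffeomorphism for small $\eps$. So Proposition \ref{metric} gives a metric and a Killing tensor on each of $U_1$ and $U_2$.

\begin{prop}\label{match}
For small $\eps$ there is an embedding of the annulus $\{R'\leq R\leq R''\}\subset U_2$ into $U_1$, of the form
\[
(R,v)\mapsto\alpha=\tfrac12\,R\,e^{iv}+O(\eps)\quad\mbox{in the }C^1\mbox{ norm},
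\]
which preserves the metric and the Killing tensor.
\end{prop}

\pf In this compact range, a disc of the second family differs from $(I_0,W_0)$ by $O(\eps)$. On $\{|\zeta|\leq\varrho\}\setminus\Delta$, the function $I$ stays away from $\pm1$ and $|\Xi|/(1+|I|)$ is bounded. So $\eta(I,\Xi)=O(\eps)$ and we may apply $\Phi^{-1}$, also at $\zeta=0$.

By (b), this continues $(L,w)$ from the two small discs to the whole of $|\zeta|\leq\varrho$, with a simple pole of $L$ at $0$. We obtain an admissible disc with contour $|\zeta|=\varrho$ and with the same boundary values on $\T$. Its jump is $O(\eps)$, and its parameters are $(R/2,v)+O(\eps)$ in the $C^1$ norm.

Rotate $\zeta$ as in the Remark after Lemma \ref{lemfix}. By that Lemma and the uniqueness in Proposition \ref{typeI}, we get a member of the first family. This defines the map. It is an embedding because it is $C^1$-close to one, and the last statement of Proposition \ref{metric} shows that it preserves $g$ and $F$. \eop

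The next Proposition shows that the perturbation has really moved the critical values $P(\pm1)$.

\begin{prop}\label{crit}
Fix $R\in(0,R')$ and take the point $\alpha=R/2$ of $U_1$. For small $\eps>0$, the Laurent polynomial $F(\zeta)$ has poles of order $k$ at $0$ and at $\infty$, and neither $P(1)$ nor $-P(1)$ is a critical value of $F$ on $\C^*$.
\end{prop}

\pf We have $F=P(I_0)+O(\eps)$, and $P(I_0)$ has poles of order $k$. So the critical points of $F$ are close to those of $P(I_0)$.

At $\zeta=\pm1$ and at the zeros of $I_0$, the values of $P(I_0)$ are $P(\pm R)$ and $0$. They are smaller than $P(1)$ in modulus. By (\ref{P}) the other critical points are $\pm\zeta_1^{\pm1}$, and they are simple.

The point $\zeta_1$ lies in $\Delta$, and $L$ is a local coordinate near it. Since $P'(1)=0$ and $P''(1)\neq0$, the critical value of $P(L)+\eps L^{k-1}\xi$ near $\zeta_1$ is
\[
P(1)+\eps\,\frac{e^{W_0(\zeta_1)}}{\zeta_1}+O(\eps^2).
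\]
It differs from $\pm P(1)$ for small $\eps>0$. The three remaining values are obtained from it by a change of sign or by conjugation. \eop

We can now collect the results of this Part.

\begin{thm}\label{cap}
For every $k\geq3$ there are a smooth metric $g$ on a closed disc $D$ and a Killing tensor $F$ of degree $k$ with the following properties.
\begin{enumerate}
\item In coordinates $(y,v)$ near $\partial D=\{y=0\}$, the differences $g-g_0$ and $F-F_0$ vanish to infinite order on $\partial D$. Here $g_0$ and $F_0$ are given by (\ref{g0}).
\item At some point of $D$, the restriction of $F$ to the complexified unit circle $\C^*$ has poles at both ends, and $\pm P(1)$ are not among its critical values.
\item $F$ and $H$ are independent almost everywhere.
\end{enumerate}
\end{thm}

\pf Fix a small $\eps>0$. Cut $U_2$ along a circle $R={\rm const}\in(R',R'')$, and cut $U_1$ along the image of this circle. By Proposition \ref{match}, the inner part of $U_1$ and the outer part of $U_2$ glue into an open disc carrying $g$ and $F$. We add the circle $y=0$.

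On $U_2$, Proposition \ref{typeII} shows that $\beta$, $z$ and the coefficients of $F(\zeta)$ differ from their unperturbed values by negligible functions. With (\ref{lambda}), (\ref{g}) and Proposition \ref{rot}, this gives the first property. The second one is Proposition \ref{crit}.

The coefficient of $\zeta^{-k}$ in $F$ is $\beta^kz^{k-1}(\eps-\gamma z)$ on $U_1$ and $-\gamma\alpha^k$ on $U_2$. It vanishes at finitely many points. At all the other points $F$ is non-constant on the unit circle, which gives the third property. \eop

\noindent{\bf Remark:} The choice of $\psi$ serves two purposes. Its growth at $I=\pm1$ gives the exponential bound (\ref{key}). The exponent $1/4$ makes the equator lie at finite distance, with $g_0$ smooth across it.

\part{Closed manifolds}

Continue the metric $g_0$ beyond $y=0$ as a smooth surface of revolution $Z$, which may be a disc or an annulus. We assume that \emph{$Z$ contains a flat cylinder} around its axis. Its profile is otherwise arbitrary. Let $L=p_v$ be its angular momentum.

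By Theorem \ref{cap}, the surface $\Sigma=D\cup Z$ carries a smooth metric $g$ and a smooth Killing tensor $F$, with
\begin{equation}\label{FZ}
F=L^{k-2}(H-\gamma L^2)\quad\mbox{over }Z .
\end{equation}

\section{The algebra of Killing tensors}

\begin{lem}\label{lemZ}
Over $Z$, every Killing tensor of $\Sigma$ is a polynomial in $L$ and $H$.
\end{lem}

\pf Write $g=R(s)^2(ds^2+dv^2)$ on $Z$, with $R=R_2$ on the flat cylinder, and let $G$ be a Killing tensor. By (K2), its coefficients on the cylinder are polynomials in $(s,v)$. They are periodic in $v$, so they do not depend on $v$. Since $G$ is constant along straight lines, they do not depend on $s$ either. Thus, on the cylinder,
\[
G=G_1(L,H)+p_s\,G_2(L,H),\qquad\qquad p_s^2=R_2^2H-L^2 ,
\]
with $G_1$ and $G_2$ polynomials. By (K1) the identity
\[
\big(G-G_1(L,H)\big)^2=(R_2^2H-L^2)\,G_2(L,H)^2
\]
holds over the whole of $Z$. The function $R$ is not constant near $y=0$. At a point where $R\neq R_2$, the quadratic form $R_2^2H-L^2$ is non-degenerate, so it is not a square. Hence $G_2=0$ and $G=G_1(L,H)$. \eop

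\begin{prop}\label{algebra}
The Killing tensors of $\Sigma$ are polynomials in $H$ and $F$.
\end{prop}

\pf Let $G$ be a Killing tensor of degree $\ell$. By Lemma \ref{lemZ}, on the unit covectors over $Z$ we have $F=P(L)$ and $G=P_1(L)$, where $P_1$ is a polynomial of degree at most $\ell$.

By the polynomial form of L\"uroth's theorem \cite{Sc}, the field $\C(P,P_1)$ is generated by one polynomial $P_0$, and there are polynomials $\Pi,\Pi_1$ with
\[
P=\Pi\circ P_0,\qquad\qquad P_1=\Pi_1\circ P_0 .
\]
The map $(\Pi,\Pi_1):\C\to\C^2$ is finite and birational onto a plane curve $\mathcal R=0$, so it is the normalization of this curve.

The function $\mathcal R(F,G)$ vanishes on the unit covectors over $Z$. Its even and odd parts in the momenta are restrictions of Killing tensors. By (K1) it vanishes on the whole unit cotangent bundle. Go to the point given by property 2 of Theorem \ref{cap}. There the map $(F,G):\C^*\to\{\mathcal R=0\}$ lifts to the normalization, and
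\[
F(\zeta)=\Pi(f(\zeta))
\]
for some Laurent polynomial $f$. It has poles at both ends, so it takes every complex value. Hence every critical value of $\Pi$ is a critical value of $F$ on $\C^*$.

Every critical value of $\Pi$ is also one of $P$, so it is $0$ or $\pm P(1)$. The values $\pm P(1)$ are excluded by Theorem \ref{cap}. If $\deg\Pi\geq2$, then $\Pi$ has $0$ as its only critical value and is a power of a linear polynomial. Then $P$ is a proper power, which is impossible because it has the simple zeros $\pm\gamma^{-1/2}$.

Therefore $\Pi$ is linear, and $P_1=\sum_j c_jP^j$ with $jk\leq\ell$. By parity, only terms with $\ell-jk$ even occur. So $G=\sum_jc_jF^jH^{(\ell-jk)/2}$ over $Z$, and everywhere by (K1). \eop

\section{Globally defined natural systems on $S^2$}

Take for $Z$ a disc, so that $\Sigma\cong S^2$. Let $V$ be any smooth function on $S^2$ which vanishes on $D$ and is rotationally invariant on $Z$. For instance, $V$ may be strictly monotonic along the meridians of $Z$. Let $b$ be a smooth $2$-form with the same two properties, possibly zero. We consider the Hamiltonian
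\begin{equation}
H_V=H+V
\end{equation}
for the symplectic form $dp\wedge dx+b$.

Over $Z$ the rotations preserve this system. Their moment map is $L+\mu$, where $\mu$ is a smooth invariant function on $Z$ with $d\mu=\pm\,b(\partial_v,\cdot)$. We choose $\mu=0$ on $\partial Z$. It then vanishes there to infinite order, as $V$ and $b$ do. If $b=0$ then $\mu=0$.

\begin{thm}\label{thS2}
Let $k\geq3$. For every such $V$ and $b$, the function
\begin{equation}
F_V=\left\{\begin{array}{ll}F&\mbox{over }D,\\[1mm]
(L+\mu)^{k-2}\big(H_V-\gamma\,(L+\mu)^2\big)&\mbox{over }Z,\end{array}\right.
\end{equation}
is a smooth integral of $H_V$ on $T^*S^2$, of degree $k$ in the momenta and independent of $H_V$. Every integral which is polynomial in the momenta is a polynomial in $H_V$ and $F_V$. In particular every integral of degree less than $k$ is a polynomial in $H_V$.
\end{thm}

\pf By (\ref{FZ}), the difference $F_V-F$ has degree less than $k$, and its coefficients vanish to infinite order on $\partial Z$. So $F_V$ is smooth. It is conserved over $D$, where the motion is geodesic. It is conserved over $Z$, where it is a function of $L+\mu$ and $H_V$. Independence is clear over $Z$, and over $D$ it is property 3 of Theorem \ref{cap}.

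Let $G$ be a polynomial integral. Its homogeneous part of highest degree is a Killing tensor of $g$. By Proposition \ref{algebra} this part is a weighted homogeneous polynomial in $H$ and $F$. Subtracting the same polynomial in $H_V$ and $F_V$ lowers the degree of $G$, and we conclude by induction. If $\deg G<k$, then $F_V$ does not appear at any step. \eop

\noindent{\bf Remarks:}
\begin{enumerate}
\item With $b=0$, $V\neq0$ and $k\geq5$, we get smooth natural systems on $S^2$ which are integrable at all energies and have no non-trivial integral of degree at most $4$.
\item With $V=0$ we get magnetic geodesic flows, of arbitrary total flux, which are integrable on all energy levels and for which $k$ is the least degree of a non-trivial integral.
\end{enumerate}

\section{Globally defined geodesic flows on $S^d$}

Let $d\geq3$. Now take for $Z$ an annulus ending with a flat cylinder $\{0\leq r\leq2\}$, where $r$ is the distance to the free boundary. Then $\Sigma$ is a closed disc. Choose a smooth function $\phi(r)$, positive for $r>0$, equal to $r$ near $0$ and to $1$ for $r\geq1$. Extend it by $1$ to the rest of $\Sigma$, and put
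\begin{equation}
g_d=g+\phi^2\,g_{S^{d-2}} ,
\end{equation}
where $g_{S^{d-2}}$ is the unit round metric. Near $r=0$ this is the product of a circle with a euclidean ball. So $g_d$ is a smooth metric on
\[
(D^2\times S^{d-2})\cup(S^1\times D^{d-1})=\partial(D^2\times D^{d-1})\cong S^d .
\]
Let $J_{ab}$, $1\leq a<b\leq d-1$, be the momenta of the $SO(d-1)$ action, and let $J^2=\sum J_{ab}^2$. The hamiltonian is
\[
H_d=H+\frac{J^2}{\phi^2}.
\]
Let $\Sigma_0\subset\Sigma$ be the complement of $\{r\leq1\}$. Over it the metric is a product and $H_d-J^2=H$. By (\ref{FZ}), the formulas
\begin{equation}
F_d=F\ \mbox{ over }\Sigma_0,\qquad\qquad F_d=L^{k-2}\big(H_d-J^2-\gamma L^2\big)\ \mbox{ over }Z
\end{equation}
agree on the overlap. They define a Killing tensor of degree $k$ which commutes with the $J_{ab}$. It is smooth at $r=0$ because $L$, $H_d$ and $J^2$ are.

The next Lemma is a special case of a result of Matveev and Nikolayevsky \cite{MN}. We include its short proof.

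\begin{lem}\label{product}
Every Killing tensor of $\Sigma_0\times S^{d-2}$ is a sum of products of Killing tensors of the two factors.
\end{lem}

\pf Write $G=G_0+\dots+G_\ell$, where $G_j$ has degree $j$ in the momenta of the sphere. The derivations $\mathcal D_1=\{H,\cdot\}$ and $\mathcal D_2=\{J^2,\cdot\}$ commute, and $G$ is conserved iff
\[
\mathcal D_1G_0=0,\qquad\mathcal D_1G_j+\mathcal D_2G_{j-1}=0\quad(1\leq j\leq\ell),\qquad\mathcal D_2G_\ell=0 .
\]
By descending induction, $\mathcal D_2^{\,\ell-j+1}G_j=0$. So $G_j$ is a polynomial in time along the geodesics of the sphere. These are periodic, hence $\mathcal D_2G_j=0$, and then $\mathcal D_1G_j=0$. It remains to expand $G_j$ in a basis of the Killing tensors of degree $j$ of the sphere. \eop

\begin{thm}\label{thSd}
Let $d\geq3$ and $k\geq3$. The algebra of polynomial integrals of the smooth metric $g_d$ on $S^d$ is generated by $H_d$, $F_d$ and the $J_{ab}$. The geodesic flow is Liouville integrable by polynomial integrals of degree at most $k$. It is not Liouville integrable by polynomial integrals of degree less than $k$.
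\end{thm}

\pf The surface $\Sigma_0$ still contains a flat cylinder, so Proposition \ref{algebra} applies to it. Let $G$ be a Killing tensor of $g_d$. By Lemma \ref{product} and (K2), over $\Sigma_0$ it is a polynomial in $H=H_d-J^2$, $F=F_d$ and the $J_{ab}$. By (K1) the same expression holds on $S^d$. If $\deg G<k$, it does not contain $F_d$.

The $d-2$ functions $\sum_{a<b\leq j}J_{ab}^2$, for $2\leq j\leq d-1$, commute and are independent on $T^*S^{d-2}$. With $H_d$ and $F_d$ they form $d$ commuting integrals, which are independent almost everywhere.

Now consider a commuting family of integrals of degree less than $k$. Over $\Sigma_0$ they are functions of $H$ and of the point of $T^*S^{d-2}$. For each fixed value of $H$ they commute on $T^*S^{d-2}$, so their differentials there have rank at most $d-2$. The family thus has rank at most $d-1$ on an open set, and cannot be complete. \eop

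\section{Conclusion}

In the smooth category the degree needed to integrate a system on a sphere is unbounded, with a potential or a magnetic field on $S^2$, and for geodesic flows in every dimension. The following questions are not answered here.
\begin{enumerate}
\item Is there a \emph{real-analytic} natural system on $S^2$, with non-constant potential, whose least non-trivial integral has degree greater than $4$? Our gluing is not analytic, and the bound $4$ may still hold for such systems.
\item Is there a smooth example whose potential is non-constant on every open set?
\item The metrics $g_d$ have Killing fields. For $d\geq3$, is there a polynomially integrable metric on $S^d$ with no non-trivial integral at all below a given degree?
\item Do the integrals $F_V$ survive quantization?
\end{enumerate}

\appendix
\section{Proof of Proposition \ref{nf}}

We first express $L$ in terms of $(I,\xi)$. In this paragraph $\rho$ and $\eta$ are evaluated at $(I,\xi)$. Put $L=I(1+\kappa)$ and divide the equation $\mathcal F(L,\xi)=P(I)$ by $I^{k-2}$. It becomes
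\begin{equation}\label{kappa}
(1+\kappa)^{k-2}-1-\gamma I^2\big((1+\kappa)^k-1\big)+\eps\,I\xi\,(1+\kappa)^{k-1}=0 .
\end{equation}
For $|\kappa|\leq1$ its left side is
\[
(k-2)(1-I^2)\,\kappa+O\big((1+|I|)^2|\kappa|^2\big)+O(\eta\rho^2).
\]
On the circle $|\kappa|=c_1\,\rho/(1+|I|)$, these three terms have sizes $(k-2)c_1\rho^2$, $O(c_1^2\rho^2)$ and $O(\eta\rho^2)$. Choose $c_1$ small, and then $\eta$ small. By Rouch\'e's theorem there is exactly one root inside the circle. It is holomorphic in $(I,\xi)$ and satisfies $|\kappa|\leq C\eta\rho/(1+|I|)$. Hence $|L-I|\leq C\eta\rho$.

On a disc of radius $c\rho$ around $I$, the quantities $\rho$ and $\eta$ vary by bounded factors. Cauchy's inequality therefore gives $|\partial_IL-1|\leq C\eta$. Since $\eta$ is proportional to $|\xi|$, the function
\[
B=\int_0^1\big(\partial_IL(I,\tau\xi)-1\big)\,\frac{d\tau}{\tau}
\]
is holomorphic, and $|B|\leq C\eta$. It satisfies $1+\xi\,\partial_\xi B=\partial_IL$. So, with $\Xi=\xi e^B$,
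\[
dI\wedge\frac{d\Xi}\Xi=\partial_IL\ dI\wedge\frac{d\xi}{\xi}=dL\wedge\frac{d\xi}\xi .
\]

Consider the two maps $(I,\xi)\mapsto(L,\xi)$ and $(I,\xi)\mapsto(I,\Xi)$. The first one moves $I$ by $O(\eta\rho)$ and the second one multiplies $\xi$ by $1+O(\eta)$. By Cauchy's inequalities, both have derivative $1+O(\eta)$ in the variable that they change. So they are injective where $\eta$ is small, and they change $\eta$ by a factor $1+O(\eta)$. Composing the inverse of the first with the second gives $\Phi$, with the stated domain, image and bounds.

Equation (\ref{kappa}) is invariant under $(I,\xi)\mapsto(-I,-\xi)$. Hence $\kappa$ and $B$ are even, which gives the parity statement. After division by $I^2$, the equation is polynomial in $(1/I,\xi/I)$, and its root remains simple at $1/I=0$. So $\kappa$, $\partial_IL$ and $B$ are holomorphic in these variables. In the corresponding coordinates at infinity both maps are close to the identity, and the last statement follows. $\quad\Box$

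\end{document}
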